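\documentclass[12pt]{article}
\title{Canonical topologies on groups and fields\\ in t-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ter}{\operatorname{int}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ba}{{\bar{a}}}
\newcommand{\bx}{{\bar{x}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{nontheorem}[theorem]{Non-Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}[1][\proofname]{\proof[#1]}{\endproof}

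\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be a group definable in a t-minimal theory. We show that $G$
  has a unique definable group topology in which a definable set has
  interior exactly when it has full dimension. Johnson proved this for
  abelian groups and for visceral theories, and left open both the
  general case and whether the topology is Hausdorff. We show that the
  closure of the identity is always finite, that it is trivial under
  NIP or exchange, and that it can be non-trivial. The counterexample
  is a t-minimal theory in which generic continuity fails for every
  choice of t-minimal topology.

  For an infinite definable field $K$, we prove that
  $\dim(\partial X) < \dim(X)$ for all non-empty definable
  $X \subseteq K^m$, and that definable maps between such sets are
  generically continuous and never raise dimension. In particular, a
  t-minimal expansion of a field has no space-filling functions.
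\end{abstract}

\section{Introduction}
Fix a complete one-sorted theory $T$ whose models carry a definable
Hausdorff topology. Following Mathews \cite{mathews}, one calls $T$
\emph{t-minimal} when its models satisfy this condition:
\begin{quote}
  A definable set in one variable has an interior point exactly when it
  is infinite.
\end{quote}
When the topology comes from a definable uniformity, one obtains the
\emph{visceral} theories of Dolich and Goodrick \cite{dg}. Dense
o-minimal theories, P-minimal theories, and henselian valued fields of
residue characteristic $0$ are all t-minimal.

Johnson \cite{visc} showed that every t-minimal theory has a dimension
theory, built on the fact that a definable subset of $M^n$ has interior
if and only if it contains arbitrarily large grids. This dimension
lacks several familiar properties. A definable map can raise it, and
the frontier of a set can have larger dimension than the set. Outside
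the visceral case, a definable function can also be nowhere continuous.

The last defect blocks the usual route to Pillay's theorem \cite{pillay}
that groups definable in o-minimal structures are topological groups.
In \cite{gf}, Johnson nevertheless constructed a canonical topology on
every \emph{abelian} definable group in a t-minimal theory, and on every
definable group in a visceral theory. Three problems were left open
there. The first two follow \cite[Theorem~1.7]{gf}, and the third is
\cite[Question~1.6]{gf}.
\begin{enumerate}
\item Does the canonical topology exist on non-abelian groups?
\item Is it Hausdorff? This was known for fields and in visceral
  theories.
\item Which tame topology theorems hold in a definable field $K$? In
  particular, what can be said about functions on non-open subsets of
  $K^m$?
\end{enumerate}
We answer the first question positively. The second has a negative
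answer, but the obstruction is a finite group, which vanishes under NIP
or exchange. For the third, we prove the frontier inequality, the
surjection inequality, and generic continuity on arbitrary definable
sets, with no hypothesis beyond t-minimality.

\subsection{Statement of results}
Let $\Mm$ be a monster model of a t-minimal theory $T$.
\begin{theorem}[{= Theorems~\ref{cantop}, \ref{functorial}}] \label{intro-groups}
  Every definable group $G$ has a unique definable group topology such
  that
  \[ \ter(D) \ne \varnothing \iff \dim(D) = \dim(G) \]
  for all definable $D \subseteq G$. These topologies are compatible
  with finite products, and they make all definable homomorphisms
  continuous.
\end{theorem}
We call this the \emph{canonical topology} on $G$.
\begin{theorem}[{= Theorems~\ref{finite-kernel}, \ref{hausdorff}}] \label{intro-haus}
  Let $N$ be the closure of $\{1\}$ in the canonical topology on $G$.
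  \begin{enumerate}
  \item $N$ is a finite abelian normal subgroup of $G$.
  \item If $T$ is NIP or has the exchange property, then $N$ is
    trivial, so $G$ is Hausdorff.
  \end{enumerate}
\end{theorem}
A definable group topology comes from a definable uniformity, so taking
$G = \Mm$ gives the following. No relation between the group law and
the original topology is assumed.
\begin{corollary}
  Let $T$ be a t-minimal expansion of a theory of groups. If $T$ is NIP,
  or has the exchange property, or the group has no non-trivial finite
  abelian normal subgroup, then the canonical topology makes $T$
  visceral.
\end{corollary}
Some hypothesis is needed in Theorem~\ref{intro-haus}(2), even for
abelian groups.
\begin{theorem}[{see Section~\ref{sec-cx}}] \label{intro-cx}
  There is an $\aleph_0$-categorical t-minimal theory with a
  one-dimensional definable abelian group $G$ such that $N = \{0,g\}$
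  has order $2$. For every t-minimal topology on this theory, the map
  $x \mapsto x+g$ is discontinuous at all but finitely many points of
  $G$.
\end{theorem}
So one cannot in general recover generic continuity by passing to a
better topology, as one can for a real closed field with the Sorgenfrey
topology.

For fields, we obtain much more.
\begin{theorem}[{= Theorems~\ref{frontier}, \ref{field-apps}}] \label{intro-fields}
  Let $K$ be an infinite definable field with its canonical topology.
  Let $X \subseteq K^m$ be non-empty and definable, and let
  $f : X \to K^\ell$ be definable.
  \begin{enumerate}
  \item $\dim(\partial X) < \dim(X)$.
  \item $\dim(f(X)) \le \dim(X)$.
  \item The set of points where $f$ is discontinuous has dimension less
    than $\dim(X)$.
  \item $X$ is a finite union of locally closed definable sets.
  \end{enumerate}
\end{theorem}
Parts (1)--(3) are new even when $K = \Mm$. In visceral theories, (1)
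was known under dp-minimality \cite[Proposition~4.3]{sw} and under
exchange \cite[Theorem~1.10]{visc}, the latter extending \cite{dg}.
Exchange has been proved for special classes of fields, including
C-minimal fields \cite{cmin} and weakly o-minimal theories of fields
\cite{womin}. We do not use exchange for Theorem~\ref{intro-fields}, and
we do not decide whether all t-minimal fields have it.

A \emph{space-filling function} is a definable map from a subset of
$\Mm^n$ to $\Mm^m$, with $n<m$, whose image has interior. Dolich and
Goodrick asked whether visceral theories can have such functions, and
Johnson \cite{visc} found examples. Theorem~\ref{intro-fields}(2) shows
that the answer is the opposite for fields.
\begin{corollary}
  A t-minimal expansion of a field has no space-filling functions.
\end{corollary}
The field structure is essential:
\begin{nontheorem}
  Theorem~\ref{intro-fields}(1) and (2) hold in every definable group.
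\end{nontheorem}
Indeed, the counterexamples to (1) and (2) in \cite[Section~5]{visc}
lie in finite products of one-dimensional topological groups.

\subsection{Notation and conventions}
Definable sets may use parameters, and are subsets of powers of $\Mm$
rather than quotients. Tuples are finite. We write $\tau_0$ for the
given topology on $\Mm$ and fix a definable basis for it. The letter $C$
denotes a small subset of $\Mm$ over which this basis is defined. By
saturation, a small intersection of $\tau_0$-neighborhoods of a point is
again a $\tau_0$-neighborhood. A \emph{box} in $\Mm^n$ is a product of
$n$ non-empty basic $\tau_0$-open sets; the point $\Mm^0$ counts as a
box.

Within a definable group, topological words refer to the canonical
topology unless $\tau_0$ is mentioned. We put
$\bd(X) = \overline{X} \setminus \ter(X)$ and
$\partial X = \overline{X} \setminus X$.

Let $X$ be a non-empty definable set. A definable subset
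$D \subseteq X$ is \emph{big} in $X$ if $\dim(D) = \dim(X)$, and
\emph{thin} otherwise. If $X$ is $C$-definable, then $a \in X$ is
\emph{generic over $C$} if $\dim(a/C) = \dim(X)$.

\subsection{Outline}
Section~\ref{sec-dim} recalls the dimension theory and uses grids to
prove three substitutes for additivity of dimension.
Section~\ref{sec-groups} constructs the canonical topology, and
Section~\ref{sec-haus} studies the closure of the identity. Fields are
treated in Section~\ref{sec-fields}, and the example of
Theorem~\ref{intro-cx} is built in Section~\ref{sec-cx}.

\subsection{A comment on \cite{visc} and \cite{gf}}
Our method comes from \cite{visc}: full dimension is witnessed by a
countable grid, so saturation can make a pointwise choice uniform on a
big set. This is Fact~\ref{baire} below, the principle behind Johnson's
``Hammer Lemma''. To remove commutativity, we apply it to conjugation.

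The abelian case of Theorem~\ref{intro-groups} is due to Johnson
\cite{gf}, as is generic continuity on open subsets of $K^m$. We give
proofs that depend only on \cite{visc}, but claim no priority for the
preparatory Lemmas~\ref{rectangle}, \ref{translate}, and \ref{pibase}.
The use of difference sets as neighborhoods goes back to Steinhaus and
Weil, and Johnson used it for dp-minimal fields in \cite{dpm}.

\section{Three lemmas on dimension} \label{sec-dim}
\subsection{Review}
A set $D \subseteq \Mm^n$ is \emph{broad} if for every $k < \omega$ it
contains a product of $n$ sets of size $k$, and \emph{narrow} otherwise.
A tuple is \emph{$\acl$-independent} over $C$ if no coordinate is
algebraic over $C$ and the other coordinates. An \emph{$\acl$-basis} of
$a$ over $C$ is a minimal subtuple $b$ with $a \in \acl(Cb)$.
\begin{fact}[{\cite[Section~2]{visc}}] \phantomsection \label{dim}
  \begin{enumerate}
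  \item \label{d-types} All $\acl$-bases of $a$ over $C$ have the same
    length $\dim(a/C)$. Tuples that are interalgebraic over $C$ have the
    same dimension. An $n$-tuple has dimension $n$ if and only if it is
    $\acl$-independent.
  \item \label{d-sub} $\dim(ab/C) \le \dim(a/Cb) + \dim(b/C)$.
  \item \label{d-sets} If $X$ is $C$-definable, then
    $\dim(X) = \max_{a \in X} \dim(a/C)$ does not depend on $C$, and
    $\dim(\varnothing) = -\infty$. Conversely, $\dim(a/C)$ is the least
    dimension of a $C$-definable set containing $a$.
  \item \label{d-broad} A definable set $D \subseteq \Mm^n$ is broad iff
    it contains a box iff $\dim(D) = n$.
  \item $\dim(X \cup Y) = \max(\dim X, \dim Y)$ and
    $\dim(X \times Y) = \dim X + \dim Y$. Moreover, $\dim(X) \le 0$ iff
    $X$ is finite.
  \item \label{d-fiber} Finite-to-one definable surjections preserve
    dimension. If all fibers of a definable map $X \to Y$ have dimension
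    at most $k$, then $\dim(X) \le k + \dim(Y)$.
  \item \label{d-proj} A definable set of dimension $n$ is a finite
    union of definable sets, each having a finite-to-one coordinate
    projection to $\Mm^n$.
  \end{enumerate}
\end{fact}
\begin{fact}[{\cite[Corollary~2.43]{visc}}] \label{baire}
  If $X$ is the union of an upward directed definable family
  $\{X_t\}$, then $\dim(X_t) = \dim(X)$ for some $t$.
\end{fact}
By saturation, the fibers of a finite-to-one definable map have bounded
size.
\begin{remark} \label{subsets}
  A definable set of dimension $n$ has definable subsets of every
  dimension $0 \le j \le n$. Choose a piece as in
  Fact~\ref{dim}(\ref{d-proj}) whose projection contains a box, fix the
  last $n-j$ coordinates of the box, and take the preimage.
\end{remark}

\subsection{Rectangles}
\begin{lemma}[Rectangle Lemma] \label{rectangle}
  If $D$ is big in $X \times Y$, then there are big sets
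  $X' \subseteq X$ and $Y' \subseteq Y$ with $X' \times Y' \subseteq D$.
\end{lemma}
\begin{proof}
  Let $n = \dim(X)$ and $k = \dim(Y)$. By
  Fact~\ref{dim}(\ref{d-proj}), there are definable sets
  $X_1 \subseteq X$ and $Y_1 \subseteq Y$, and integers $p,q$, such that
  \begin{itemize}
  \item $D_1 := D \cap (X_1 \times Y_1)$ has dimension $n+k$;
  \item there are coordinate projections $\pi : X_1 \to \Mm^n$ and
    $\rho : Y_1 \to \Mm^k$ with fibers of size at most $p$ and $q$,
    respectively.
  \end{itemize}
  Choose these data with $p+q$ minimal. Say that $b \in Y_1$
  \emph{splits} $u \in \Mm^n$ if $(a,b) \in D$ for some but not all
  $a \in \pi^{-1}(u)$. Let $S$ be the set of
  $(u,w) \in \Mm^n \times \Mm^k$ such that some $b \in \rho^{-1}(w)$
  splits $u$.
  \begin{claim}
    $S$ is narrow.
  \end{claim}
  \begin{claimproof}
    Suppose $S$ contains a box $B \times B'$, and fix $w \in B'$. Each
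    point of $B$ is split by one of the finitely many elements of
    $\rho^{-1}(w)$. After shrinking $B$, a single element $b$ splits
    every point of $B$. Partition $\pi^{-1}(B)$ into $X^+$ and $X^-$
    according to whether $(a,b) \in D$. On both parts, $\pi$ has fibers
    of size at most $p-1$.

    As $B \times B' \subseteq S$, the image of
    $D \cap (\pi^{-1}(B) \times Y_1)$ under $\pi \times \rho$ contains
    $B \times B'$. Hence one of the two sets
    $D \cap (X^\pm \times Y_1)$ has dimension $n+k$. This contradicts
    the minimality of $p+q$.
  \end{claimproof}
  The set $S'$ defined with the two factors exchanged is narrow for the
  same reason. As $(\pi \times \rho)(D_1)$ is broad, it contains a box
  $B \times B'$ disjoint from $S \cup S'$. For $(u,w)$ in this box, the
  intersection of $D$ with $\pi^{-1}(u) \times \rho^{-1}(w)$ is
  non-empty, is a union of rows, and is a union of columns. It is
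  therefore the whole product. Take $X' = \pi^{-1}(B)$ and
  $Y' = \rho^{-1}(B')$. These sets map onto $B$ and $B'$, so they are
  big.
\end{proof}

\subsection{Independent points near a given point}
The \emph{independent neighborhood property} of Castle and Hasson
\cite{ch} can fail in a t-minimal theory. However, every neighborhood
contains an independent \emph{point}. The proof adapts the nested
neighborhood argument of \cite[Section~2.3]{visc}.
\begin{lemma}[Approach Lemma] \label{approach}
  Let $\ba = (a_1,\ldots,a_n)$ be $\acl$-independent over $C$, and let
  $W$ be any $\tau_0$-neighborhood of $a_1$. Then $(\ba,z)$ is
  $\acl$-independent over $C$ for some $z \in W$.
\end{lemma}
\begin{proof}
  We may assume $W$ is definable. If the lemma fails, every point of
  $\{\ba\} \times W$ lies in a narrow $C$-definable set. By saturation,
  a single narrow $C$-definable set $D \subseteq \Mm^{n+1}$ contains
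  $\{\ba\} \times W$. Write $D_{\bx} = \{z : (\bx,z) \in D\}$. The set
  \[ X = \{\bx \in \Mm^n : D_{\bx} \text{ is a $\tau_0$-neighborhood of } x_1\} \]
  is $C$-definable and contains $\ba$, so it contains a box
  $B_1 \times \cdots \times B_n$. Let
  $Q \subseteq B_2 \times \cdots \times B_n$ be a product of countably
  infinite sets.

  Put $U_0 = B_1$. Given $U_{j-1}$, pick
  $c_j \in U_{j-1} \setminus \{c_1,\ldots,c_{j-1}\}$. For each $q \in Q$
  we have $(c_j,q) \in X$, so there is a $\tau_0$-open set $U_j$ with
  \[ c_j \in U_j \subseteq U_{j-1} \cap \bigcap_{q \in Q} D_{(c_j,q)}. \]
  Each $U_k$ is infinite, and
  $\{c_1,\ldots,c_k\} \times Q \times U_k \subseteq D$. Thus $D$ is
  broad, a contradiction.
\end{proof}
\begin{corollary} \label{approach2}
  Let $a$ be any tuple, and let $W$ be a $\tau_0$-neighborhood of one of
  its coordinates $a_i$. Then $\dim(a/Cz) = \dim(a/C)$ for some
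  $z \in W$.
\end{corollary}
\begin{proof}
  Let $n = \dim(a/C)$. If $\dim(a/Ca_i) = n$, take $z = a_i$. Otherwise,
  let $b$ consist of $a_i$ followed by an $\acl$-basis of $a$ over
  $Ca_i$. Then $b$ has length at most $n$ and is interalgebraic with $a$
  over $C$, so it is $\acl$-independent of length $n$.
  Lemma~\ref{approach} gives $z \in W$ such that $b$ remains
  $\acl$-independent over $Cz$.
\end{proof}
Without exchange, having infinite fibers does not force a set to have
larger dimension than its image. The next lemma gives a lower bound for
the fiber product instead.
\begin{lemma}[Doubling Lemma] \label{doubling}
  Let $a,b$ be tuples with $b \in \acl(Ca)$ and $a \notin \acl(Cb)$.
  Then there is $a' \equiv_{Cb} a$ with
  $\dim(aa'/C) = \dim(a/C)+1$.
\end{lemma}
\begin{proof}
  Let $(a_1,\ldots,a_n)$ be an $\acl$-basis of $a$ over $C$. Order it so
  that $(a_1,\ldots,a_j)$ is a minimal subtuple with
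  $a \in \acl(Cba_1 \cdots a_j)$. Then $j \ge 1$. Put
  $C' = Cba_2 \cdots a_j$, so that
  \[ C' \subseteq \acl(Ca), \qquad a \in \acl(C'a_1), \qquad a_1 \notin \acl(C'). \]
  Unary definable sets have finite $\tau_0$-boundary, so every
  $C'$-definable set containing $a_1$ is a $\tau_0$-neighborhood of
  $a_1$. Hence $W = \{z : z \equiv_{C'} a_1\}$ is one as well. By
  Lemma~\ref{approach}, choose $z \in W$ with $(a_1,\ldots,a_n,z)$
  $\acl$-independent over $C$. Let $a'$ be the image of $a$ under an
  automorphism over $C'$ taking $a_1$ to $z$. Then $a' \in \acl(C'z)$,
  and $z$ is a coordinate of $a'$. So $aa'$ is interalgebraic over $C$
  with $(a_1,\ldots,a_n,z)$.
\end{proof}

\section{Definable groups} \label{sec-groups}
Fix a definable group $G$ of dimension $n$. Inverses, left translates,
and right translates of big subsets of $G$ are big.

\subsection{Translates of big sets}
\begin{lemma} \label{translate}
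  Let $X$ be a non-empty definable set, $f : X \to G$ be definable, and
  $Y \subseteq G$ be big. Then $f^{-1}(hY)$ is big in $X$ for some
  $h \in G$. The same holds with $Yh$ in place of $hY$.
\end{lemma}
\begin{proof}
  The map $(x,y) \mapsto (x,f(x)y^{-1})$ is a bijection from
  $X \times Y$ to $\{(x,h) : f(x) \in hY\}$. The latter set therefore
  has dimension $\dim(X)+n$. By Fact~\ref{dim}(\ref{d-fiber}), one of
  its fibers over $G$ has dimension $\dim(X)$. Right translates are
  handled symmetrically.
\end{proof}
In particular, if $X,Y \subseteq G$ are big, then $X \cap hY$ and
$X \cap Yh'$ are big for suitable $h,h'$.
\begin{lemma} \label{pibase}
  There is a definable family $\mathcal{B}$ of big subsets of $G$ such
  that every big subset of $G$ contains a left translate of a member of
  $\mathcal{B}$.
\end{lemma}
\begin{proof}
  Choose a big set $A \subseteq G$ and a coordinate projection
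  $\pi : A \to \Mm^n$ with fibers of size at most $p$, where $p$ is as
  small as possible. Let $\mathcal{B}$ consist of the sets
  $\pi^{-1}(B) \subseteq A$, for boxes $B \subseteq \pi(A)$.

  Given a big set $X$, choose $h$ such that $X' = A \cap hX$ is big. By
  minimality of $p$, the union of those fibers of
  $\pi \restriction X'$ with fewer than $p$ elements is thin. The rest
  of $X'$ is big, so its image contains a box $B$. Then
  $\pi^{-1}(B) \subseteq X' \subseteq hX$.
\end{proof}

\subsection{The canonical topology}
\begin{definition}
  Let $\mathcal{N}$ be the collection of subsets of $G$ containing
  $X^{-1}X$ for some big $X \subseteq G$. Let
  $\mathcal{U}_G = \{B^{-1}B : B \in \mathcal{B}\}$.
\end{definition}
\begin{lemma} \label{filter}
  $\mathcal{N}$ is a filter whose members contain $1$. It is invariant
  under inversion and conjugation, and the definable family
  $\mathcal{U}_G$ is a basis for it.
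\end{lemma}
\begin{proof}
  If $X,Y$ are big, choose $h$ with $W = X \cap hY$ big. Then
  $W^{-1}W \subseteq X^{-1}X \cap Y^{-1}Y$, so $\mathcal{N}$ is a
  filter. Each set $X^{-1}X$ is symmetric and contains $1$, and
  $g^{-1}X^{-1}Xg = (Xg)^{-1}(Xg)$. Finally, $hB \subseteq X$ implies
  $B^{-1}B \subseteq X^{-1}X$.
\end{proof}
In an abelian group, the next lemma would follow at once from the
Rectangle Lemma. In general, we first make conjugation equicontinuous on
a big set.
\begin{lemma} \label{square}
  For every $V \in \mathcal{N}$, there is $W \in \mathcal{N}$ with
  $WW \subseteq V$.
\end{lemma}
\begin{proof}
  Take a big set $X$ with $X^{-1}X \subseteq V$. The set
  $\{(y,z) \in G^2 : yz \in X\}$ is in definable bijection with
  $G \times X$, so it is big in $G^2$. By Lemma~\ref{rectangle}, there
  are big sets $Y,Z \subseteq G$ with
  \begin{equation} \label{factor}
    YZ \subseteq X.
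  \end{equation}
  For $U \in \mathcal{U}_G$, let
  \[ Z_U = \{z \in Z : zUz^{-1} \subseteq Y^{-1}Y\}. \]
  By Lemma~\ref{filter}, these sets form an upward directed definable
  family with union $Z$. Fact~\ref{baire} gives $U$ such that $Z_U$ is
  big. For $u \in U$ and $z,z' \in Z_U$, we have
  \[ u z^{-1} z' = z^{-1}(zuz^{-1})z' \in Z^{-1}Y^{-1}YZ \subseteq X^{-1}X. \]
  So $W = U \cap Z_U^{-1}Z_U$ works.
\end{proof}
\begin{theorem} \label{cantop}
  There is a unique definable group topology on $G$ in which the
  definable sets with non-empty interior are exactly the big sets. Its
  filter of neighborhoods of $1$ is $\mathcal{N}$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{filter} and \ref{square}, $\mathcal{N}$ is the
  neighborhood filter of $1$ in a group topology. A point $x$ is
  interior to a set $D$ iff $xU \subseteq D$ for some
  $U \in \mathcal{U}_G$. Therefore the sets $g \cdot \ter(U)$, for
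  $g \in G$ and $U \in \mathcal{U}_G$, form a definable basis.

  Every member of $\mathcal{N}$ contains a big set, so definable sets
  with interior are big. Conversely, let $X$ be big. Choose big sets
  $Y,Z$ as in (\ref{factor}), and $h$ such that $W = Y^{-1} \cap Zh$ is
  big. Then $W^{-1}Wh^{-1} \subseteq YZ \subseteq X$, so $h^{-1}$ is
  interior to $X$.

  Let $\tau$ be any definable group topology with the stated property.
  If $X$ is big, it has $\tau$-interior, so $X^{-1}X$ is a
  $\tau$-neighborhood of $1$. Conversely, each $\tau$-neighborhood of
  $1$ contains $X^{-1}X$ for some non-empty definable $\tau$-open set
  $X$, and $X$ is big. So the $\tau$-neighborhood filter of $1$ is
  $\mathcal{N}$.
\end{proof}
\begin{remark} \label{thin-bd}
  If $D \subseteq G$ is definable, then $D \setminus \ter(D)$ and
  $\partial D$ have no interior, so $\bd(D)$ is thin. In particular,
  thin sets have thin closure.
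\end{remark}

\subsection{Generic continuity}
\begin{lemma} \label{oscillation}
  Let $X$ be a non-empty definable set and $f : X \to G$ be definable.
  \begin{enumerate}
  \item For any neighborhood $V$ of $1$, there is a big
    $X' \subseteq X$ with $f(X')^{-1}f(X') \subseteq V$.
  \item Suppose $X$ has a definable topology in which every big subset
    has an interior point. Then the set of points where $f$ is
    discontinuous is thin in $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item Take a big $Y \subseteq G$ with $Y^{-1}Y \subseteq V$, and let
    $X' = f^{-1}(hY)$ be as in Lemma~\ref{translate}.
  \item For $V \in \mathcal{U}_G$, let $D_V$ be the set of $x \in X$
    such that no neighborhood of $x$ is mapped into $f(x)V$. The set of
    discontinuities is the directed union of the $D_V$. If it is big,
    then some $D_V$ is big by Fact~\ref{baire}. Part (1) gives a big
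    $X' \subseteq D_V$ with $f(X')^{-1}f(X') \subseteq V$. But an
    interior point of $X'$ cannot belong to $D_V$. \qedhere
  \end{enumerate}
\end{proof}
\begin{theorem} \label{functorial}
  Let $G,H$ be definable groups.
  \begin{enumerate}
  \item The canonical topology on $G \times H$ is the product topology.
  \item Any definable map $H \to G$ is continuous on a definable open
    set with thin complement.
  \item Any definable homomorphism $H \to G$ is continuous.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{rectangle}, the product topology has the property
  characterizing the canonical topology. This gives (1). Part (2)
  follows from Lemma~\ref{oscillation}(2) and Remark~\ref{thin-bd}. It
  implies (3), as a homomorphism continuous at one point is continuous.
\end{proof}
\begin{lemma} \label{nondiscrete}
  Every infinite definable set $X \subseteq G$ has a non-isolated point.
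\end{lemma}
\begin{proof}
  Otherwise, $X$ is the directed union of the sets
  $X_V = \{x \in X : xV \cap X = \{x\}\}$ for $V \in \mathcal{U}_G$. Some
  $X_V$ is infinite by Fact~\ref{baire}. By
  Lemma~\ref{oscillation}(1), it contains distinct points $x,x'$ with
  $x^{-1}x' \in V$, which is absurd.
\end{proof}

\section{Hausdorffness} \label{sec-haus}
Let $N = \bigcap \mathcal{U}_G$. This is the closure of $\{1\}$, and is a
definable normal subgroup of $G$. Every open or closed subset of $G$ is a
union of cosets of $N$. In this section, all parameter sets define $G$
and the family $\mathcal{U}_G$.

\subsection{The closure of the identity}
\begin{theorem} \label{finite-kernel}
  $N$ is finite and abelian.
\end{theorem}
\begin{proof}
  Suppose $k = \dim(N) \ge 1$. Take $(a,g)$ generic in $G \times N$ over
  $C$, and put $b = ag$. Let $a^*$ be an $\acl$-basis of $a$ over $C$,
  and $b^*$ be an $\acl$-basis of $b$ over $Ca$. Their lengths are at
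  most $n$ and $k$, since $a \in G$ and $b \in aN$. The tuple
  $(a^*,b^*)$ is interalgebraic with $(a,g)$, so it has dimension $n+k$.
  Hence the lengths are exactly $n$ and $k$, and $(a^*,b^*)$ is
  $\acl$-independent. If $b_i$ is a coordinate occurring in $b^*$, it
  follows that $\dim(ab_i/C) = n+1$. Thus
  \[ D = \{(x,y_i) : x \in G,~ y \in xN\} \]
  is big in $G \times \Mm$. By Lemma~\ref{rectangle}, it contains
  $X \times B$ with $X \subseteq G$ big and $B \subseteq \Mm$ infinite.

  For $z \in B$, let $S_z = \{y \in G : y_i = z\}$. Then
  $X \subseteq S_zN \subseteq \overline{S_z}$. For distinct
  $z,z' \in B$, the sets $S_z$ and $S_{z'}$ are disjoint, so
  \[ X \subseteq \overline{S_z} \cap \overline{S_{z'}} \subseteq \bd(S_z). \]
  This contradicts Remark~\ref{thin-bd}. So $N$ is finite.

  The centralizer of $N$ is now a definable subgroup of finite index.
  It is big, hence open, and therefore contains $N$.
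\end{proof}

\subsection{Exchange and NIP}
\begin{lemma} \label{sametype}
  If $a \in G$ is generic over $C$ and $h \in N$, then $ah \equiv_C a$.
\end{lemma}
\begin{proof}
  Let $D \subseteq G$ be $C$-definable with $a \in D$. The set $\bd(D)$
  is thin and $C$-definable, so $a \in \ter(D)$. Then $aN \subseteq D$.
\end{proof}
\begin{theorem} \label{hausdorff}
  The canonical topology on $G$ is Hausdorff in each of the following
  cases:
  \begin{enumerate}
  \item $T$ has the exchange property.
  \item The basis of $\tau_0$ has finite VC-dimension. This holds if $T$
    is NIP.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Suppose $1 \ne g \in N$. Take $C$ containing the coordinates of $g$,
  and take $a \in G$ generic over $C$. Choose a coordinate function
  $p : G \to \Mm$ with $p(a) \ne p(ag)$. For $x \in G$, let
  $\mathcal{T}_x$ be the family of basic $\tau_0$-open sets which
  contain $p(x)$ and whose $\tau_0$-closure omits $p(xg)$. As $\tau_0$
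  is Hausdorff, $\mathcal{T}_a \ne \varnothing$. Put $a' = ag^{-1}$.
  \begin{enumerate}
  \item Choose $U \in \mathcal{T}_a$, defined by a tuple $t$. Let $e$ be
    an $\acl$-basis of $t$ over $Ca$. By exchange, $a$ remains generic
    over $Ce$. Let $O_a$ be the intersection of the finitely many
    conjugates of $U$ over $Cea$, and regard it as a member of a
    $Ce$-definable family $\{O_x\}_{x \in G}$. Then $O_a$ is a
    $\tau_0$-neighborhood of $p(a)$ whose $\tau_0$-closure omits
    $p(ag)$.

    By Lemma~\ref{sametype}, $a' \equiv_{Ce} a$, so the $\tau_0$-closure
    of $O_{a'}$ omits $p(a'g) = p(a)$. Thus $O_a \setminus O_{a'}$ is a
    $\tau_0$-neighborhood of $p(a)$. By Corollary~\ref{approach2}, it
    contains a point $z$ such that $a$ is generic over $Cez$. But then
    $a' \equiv_{Cez} a$, although $z \in O_a$ and $z \notin O_{a'}$.
  \item We construct arbitrarily large finite sets $Z \subseteq \Mm$
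    such that $a$ is generic over $CZ$ and $\mathcal{T}_a$ shatters $Z$.
    Begin with $Z = \varnothing$.

    Given $Z$, Lemma~\ref{sametype} shows that $\mathcal{T}_{a'}$ also
    shatters $Z$. Choose finite subfamilies
    $\mathcal{F} \subseteq \mathcal{T}_a$ and
    $\mathcal{F}' \subseteq \mathcal{T}_{a'}$, each shattering $Z$. Then
    \[ W = \bigcap \mathcal{F} \setminus \bigcup \mathcal{F}' \]
    is a $\tau_0$-neighborhood of $p(a)$ disjoint from $Z$. By
    Corollary~\ref{approach2}, choose $z \in W$ with $a$ generic over
    $CZz$. The family $\mathcal{T}_a$ cuts out every subset of
    $Z \cup \{z\}$ containing $z$, and $\mathcal{T}_{a'}$ cuts out every
    subset omitting $z$. Since $a' \equiv_{CZz} a$, the two families cut
    out the same subsets. So $\mathcal{T}_a$ shatters $Z \cup \{z\}$.
    \qedhere
  \end{enumerate}
\end{proof}

\section{Frontiers in definable fields} \label{sec-fields}
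Let $K$ be an infinite definable field, and let $d = \dim(K) \ge 1$. Give
each $K^m$ the canonical topology of its additive group, which is the
product topology.

The topology on $K$ is a Hausdorff ring topology. This is part of
\cite[Theorem~1.4]{gf}, and it also follows from the results above.
Multiplication by a fixed element is a continuous homomorphism, so the
finite group $N$ is an ideal, and $N=0$. Multiplication is continuous at
some point $(a,b)$ by Theorem~\ref{functorial}(2). The identity
$(a+x)(b+y) = ab+ay+xb+xy$ then gives continuity at $(0,0)$, and hence
everywhere.

\subsection{Linear projections}
We first treat finite-to-one projections, in the spirit of the proof of
\cite[Theorem~4.2]{visc}.
\begin{lemma} \label{closed}
  Let $X \subseteq K^m$ be definable, and let $L : K^m \to K^r$ be a
  linear map which is finite-to-one on $X$. Then $L(\partial X)$ is thin
  in $K^r$.
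\end{lemma}
\begin{proof}
  For $b \in K^r$, consider the polynomial
  \[ P_b(T_0,\ldots,T_m) = \prod_{x \in X,~ Lx = b} \Big(T_0 - \sum_{i=1}^m x_iT_i\Big). \]
  These polynomials have bounded degree, so taking coefficients gives a
  definable map from $K^r$ to a power of $K$. By
  Theorem~\ref{functorial}(2), it is continuous on a definable open set
  $O$ with thin complement. A point $y \in K^m$ lies in $X$ if and only
  if
  \[ P_{Ly}\Big(\sum_{i=1}^m y_iT_i,\, T_1,\ldots,T_m\Big) \]
  is the zero polynomial. Its coefficients are continuous functions of
  $y$ on the open set $L^{-1}(O)$. So $X \cap L^{-1}(O)$ is relatively
  closed in $L^{-1}(O)$, and $L(\partial X)$ is disjoint from $O$.
\end{proof}
Next comes a weak form of Noether normalization. Fix $m,r \ge 1$, and
let $\Lambda$ be the set of linear maps $K^m \to K^r$, identified with
$K^{rm}$. Thus $\dim(\Lambda) = rmd$.
\begin{lemma} \label{noether}
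  Let $X \subseteq K^m$ be non-empty and definable, with
  $\dim(X) \le rd$. There is a definable set
  $\Theta_X \subseteq X \times \Lambda$ with thin complement such that
  every $L \in \Lambda$ is finite-to-one on
  \[ X_L := \{x \in X : (x,L) \in \Theta_X\}. \]
\end{lemma}
\begin{proof}
  Let $k = \dim(X)$, and let $C$ define $K$ and $X$.
  \begin{claim}
    If $(a,L)$ is generic in $X \times \Lambda$ over $C$, then
    $a \in \acl(C,L,La)$.
  \end{claim}
  \begin{claimproof}
    If not, apply Lemma~\ref{doubling} to the tuples $(a,L)$ and
    $(L,La)$. This gives $a' \in X$ with $La' = La$ and
    \[ \dim(a,a',L/C) = k + rmd + 1. \]
    In particular, $a' \ne a$. The linear maps killing $a-a'$ form a
    $Caa'$-definable subspace of $\Lambda$, definably isomorphic to
    $K^{r(m-1)}$. By Fact~\ref{dim}(\ref{d-sub}),
    \[ \dim(a,a',L/C) \le 2k + r(m-1)d \le k + rmd, \]
    where the second inequality uses $k \le rd$. This is a
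    contradiction.
  \end{claimproof}
  So each generic point of $X \times \Lambda$ lies in a $C$-definable
  subset on which $(x,L) \mapsto (L,Lx)$ is finite-to-one. Every other
  point lies in a thin $C$-definable subset. By saturation, finitely
  many sets of these two kinds cover $X \times \Lambda$. Let $\Theta_X$
  be the union of those of the first kind.
\end{proof}

\subsection{Dimension of frontiers}
We cannot conclude from Lemma~\ref{noether} that $X \setminus X_L$ is
thin for some $L$, because without exchange a thin set can have many big
fibers. We therefore work with all $L$ at once.
\begin{theorem} \label{frontier}
  If $X \subseteq K^m$ is non-empty and definable, then
  $\dim(\partial X) < \dim(X)$.
\end{theorem}
\begin{proof}
  For given $m,r \ge 1$, call a pair $(X,Y)$ of definable subsets of
  $K^m$ \emph{bad} if
  \[ Y \subseteq \partial X \qquad \text{and} \qquad \dim(X) \le \dim(Y) = rd. \]
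  Suppose the theorem fails for $X$. By Remark~\ref{subsets}, there is a
  definable $Z \subseteq K$ such that $\dim(\partial X \times Z)$ is a
  positive multiple of $d$. Then $(X \times Z, \partial X \times Z)$ is
  bad. So we may fix $m$ and $r$ for which bad pairs exist, and choose a
  bad pair $(X,Y)$ with $\dim(X)$ minimal.

  Apply Lemma~\ref{noether} to both $X$ and $Y$, and let
  \[ E = \{(y,L) \in Y \times \Lambda : y \in \overline{X_L}\}. \]
  \begin{claim}
    $E$ is thin in $Y \times \Lambda$.
  \end{claim}
  \begin{claimproof}
    The fiber of $E \cap \Theta_Y$ over $L$ is
    $Y_L \cap \overline{X_L}$. It is contained in $\partial (X_L)$, since
    $Y \cap X = \varnothing$. The map $L$ sends it finite-to-one into
    $L(\partial (X_L))$, which has dimension less than $rd$ by
    Lemma~\ref{closed}. So all the fibers have dimension less than
    $\dim(Y)$, and $E \cap \Theta_Y$ is thin by
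    Fact~\ref{dim}(\ref{d-fiber}). The complement of $\Theta_Y$ is thin
    as well.
  \end{claimproof}
  The complement of $E$ is therefore big. It is the directed union of
  the sets
  \[ F_V = \{(y,L) \in Y \times \Lambda : (y+V) \cap X_L = \varnothing\},
     \qquad V \in \mathcal{U}_{K^m}. \]
  By Fact~\ref{baire}, some $F_V$ is big. By Lemma~\ref{rectangle}, it
  contains $Y' \times \Lambda'$ for big sets $Y' \subseteq Y$ and
  $\Lambda' \subseteq \Lambda$. Put
  \[ X' = X \cap (Y'+V). \]
  Then $X' \times \Lambda'$ is disjoint from $\Theta_X$, so it is thin in
  $X \times \Lambda$. As $\Lambda'$ is big, $\dim(X') < \dim(X)$.

  On the other hand, each $y \in Y'$ lies in $\partial X$, and $X'$
  agrees with $X$ on the neighborhood $y+V$. Thus
  $Y' \subseteq \partial X'$. So $(X',Y')$ is bad, contradicting the
  minimality of $\dim(X)$.
\end{proof}

\subsection{Applications of the frontier inequality}
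\begin{theorem} \label{field-apps}
  Let $X \subseteq K^m$ be non-empty and definable, and let
  $f : X \to K^\ell$ be definable.
  \begin{enumerate}
  \item $\dim(f(X)) \le \dim(X)$.
  \item The set of points where $f$ is discontinuous is thin in $X$.
  \item $X$ is a finite union of locally closed definable sets.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item Take a one-dimensional definable subset of $K$. By
    Lemma~\ref{nondiscrete}, it has a non-isolated point. Translating
    and deleting this point, we obtain a one-dimensional set
    $I \subseteq K^\times$ with $0 \in \overline{I}$. Let
    \[ Z = \{(t,tx,f(x)) : t \in I,~ x \in X\}. \]
    This is in definable bijection with $I \times X$, so
    $\dim(Z) = \dim(X)+1$. Fixing $x$ and letting $t \to 0$ shows that
    $(0,0,f(x)) \in \partial Z$. By Theorem~\ref{frontier},
    \[ \dim(f(X)) \le \dim(\partial Z) \le \dim(X). \]
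  \item If $X' \subseteq X$ is big, then the points of $X'$ outside its
    relative interior lie in $\partial(X \setminus X')$. This set has
    dimension less than $\dim(X)$, so $X'$ has a relative interior
    point. Now apply Lemma~\ref{oscillation}(2).
  \item Let $F$ be the closure of $\partial X$. Two applications of
    Theorem~\ref{frontier} give $\dim(F) < \dim(X)$. The set
    $X \setminus F = \overline{X} \setminus F$ is locally closed, and
    $X \cap F$ is handled by induction on dimension. \qedhere
  \end{enumerate}
\end{proof}

\section{A counterexample} \label{sec-cx}
We now prove Theorem~\ref{intro-cx}. The group will be a valued
$\Ff_2$-vector space in which the valuation does not distinguish $x$
from $x+g$. To separate these two points, we attach to each point a
generic lattice of sets of values. The lattices will be independent of
one another, so that they create no definable way to choose between $x$
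and $x+g$. This follows the pattern of the parametrized Fra\"iss\'e
classes in \cite{cr}.

\subsection{A Fra\"iss\'e class}
Consider structures with four sorts $G,\Gamma,S,P$, where $S$ and $P$
may be empty, having the following symbols and universal axioms.
\begin{enumerate}
\item $(G,+,0)$ is an $\Ff_2$-vector space with a constant $g \ne 0$, and
  $(\Gamma,\le)$ is a linear order with a constant $\infty$ naming its
  greatest element.
\item A function $v : G \to \Gamma$ satisfies
  $v(x+y) \ge \min(v(x),v(y))$, and $v(x) = \infty$ iff
  $x \in \{0,g\}$.
\item There is a function $f : S \to G$, and there are binary operations
  $\wedge,\vee$ on $S$ making each fiber $S_a = f^{-1}(a)$ a distributive
  lattice, possibly empty. If $f(s) \ne f(s')$, then
  $s \wedge s' = s \vee s' = s$.
\item There is a relation $R \subseteq S \times \Gamma$. Writing
  $W_s = \{\gamma : R(s,\gamma)\}$, we have
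  \[ W_{s \wedge s'} = W_s \cap W_{s'} \quad \text{and} \quad
     W_{s \vee s'} = W_s \cup W_{s'} \qquad \text{when } f(s) = f(s'). \]
\item There is a function $\rho : P \to S$, and a relation $\prec$ on $P$
  which linearly orders each fiber of $\rho$ and never relates points in
  different fibers.
\end{enumerate}
The lattices have no named top or bottom. The sort $P$ serves only to
make $S$ a quotient of a t-minimal set. Let $\mathcal{K}$ be the class
of finite structures satisfying these axioms.
\begin{lemma}
  $\mathcal{K}$ has the amalgamation property.
\end{lemma}
\begin{proof}
  Let $A^1,A^2 \in \mathcal{K}$ intersect in a common substructure $A^0$,
  and use superscripts for their sorts. Order
  $\Gamma = \Gamma^1 \cup \Gamma^2$ linearly, extending both orders. Let
  $G$ be the pushout of the vector spaces $G^1,G^2$ over $G^0$, and put
  \[ v(x) = \max\{\min(v(x_1),v(x_2)) : x = x_1+x_2,~ x_i \in G^i\}. \]
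  This satisfies axiom (2). It extends the valuation on $G^1$, because
  $\min(v(x+a),v(a)) \le v(x)$ for $x \in G^1$ and $a \in G^0$, with
  equality at $a=0$. The same holds for $G^2$.

  For a distributive lattice $L$, let $\Omega(L)$ be the set of lattice
  homomorphisms $L \to \{0,1\}$, including constant ones. If $L$ is
  empty, this is a singleton. By the prime filter theorem, these
  homomorphisms separate the points of $L$, and restriction
  $\Omega(L') \to \Omega(L)$ is onto whenever $L$ is a sublattice of a
  distributive lattice $L'$.

  Fix $a \in G$, and read $S^i_a$ as empty if $a \notin G^i$. The fiber
  product
  \[ \Omega_a = \Omega(S^1_a) \times_{\Omega(S^0_a)} \Omega(S^2_a) \]
  maps onto both factors. Let $S_a$ be the lattice of subsets of
  $\Omega_a$. For $i=1,2$, the map
  $s \mapsto \{(\phi_1,\phi_2) \in \Omega_a : \phi_i(s) = 1\}$ embeds
  $S^i_a$ in $S_a$, and the two embeddings agree on $S^0_a$. Let $S$ be
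  the disjoint union of the $S_a$.

  By axiom (4), each $\gamma \in \Gamma^i$ determines a point of
  $\Omega(S^i_a)$. For $\gamma \in \Gamma$, choose
  $\omega_{a,\gamma} \in \Omega_a$ having this point as its $i$th
  coordinate whenever $\gamma \in \Gamma^i$. This is possible by
  surjectivity if $\gamma \notin \Gamma^0$, and because the two points
  agree on $S^0_a$ if $\gamma \in \Gamma^0$. For $s \in S_a$, declare
  $R(s,\gamma)$ to hold iff $\omega_{a,\gamma} \in s$. This extends the
  given relations and satisfies axiom (4).

  Finally, let $P = P^1 \cup P^2$ with the induced map to $S$. Each fiber
  is the union of at most one fiber from each $P^i$. Their orders agree
  on the intersection, so they extend to a common linear order.
\end{proof}
The structure with $G = \{0,g\}$, $\Gamma = \{\infty\}$, and
$S = P = \varnothing$ embeds in every member of $\mathcal{K}$, so joint
embedding holds too. The language is finite. The size of a
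$k$-generated structure is bounded in terms of $k$: this is true for
distributive lattices and $\Ff_2$-vector spaces, and the functions
between sorts go only in the direction $P \to S \to G \to \Gamma$. By
Fra\"iss\'e's theorem for uniformly locally finite classes
\cite[Theorem~7.4.1]{hodges}, the limit of $\mathcal{K}$ has an
$\aleph_0$-categorical theory with quantifier elimination. Work in a
monster model of this theory.
\begin{lemma} \phantomsection \label{rich}
  \begin{enumerate}
  \item The maps $v,f,\rho$ are onto, $\Gamma \ne \{\infty\}$, and the
    fibers of $\rho$ are dense orders without endpoints.
  \item If $s \in S_a$, $s' \in S_{a+g}$, and $\gamma < \infty$, then
    $W_s \setminus W_{s'}$ contains some $\delta$ with
    $\gamma < \delta < \infty$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  These are first-order statements, so it suffices to add witnesses to
  any finite structure. To realize a value $\delta < \infty$, add a
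  basis vector $e$ with $v(y+e) = \min(v(y),\delta)$ for old $y$. An
  empty lattice can be replaced by a one-element lattice. A point can
  be inserted anywhere in a fiber of $\rho$. Finally, we can add a value
  $\delta$ immediately below $\infty$, with $\delta \in W_t$ iff
  $f(t) = a$. This gives (2), and also $\Gamma \ne \{\infty\}$.
\end{proof}
Let $\Mm = G \sqcup P$, with all the induced $\varnothing$-definable
relations, and let $T$ be its theory. Then $T$ is
$\aleph_0$-categorical. As $v$ and $\rho$ are onto, a subset of $\Mm^n$
is definable in $\Mm$ iff it is definable in the four-sorted structure.

\subsection{The topology}
For $a \in G$ and $\gamma < \infty$, define the \emph{ball}
$B(a,\gamma) = \{x \in G : v(x-a) > \gamma\}$. Note that
$v(x+g) = v(x)$ for all $x$, so balls are invariant under translation by
$g$.
\begin{lemma} \label{unary}
  If $D \subseteq G$ is definable, then all but finitely many $x \in G$
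  lie in a ball which is contained in $D$ or disjoint from $D$.
\end{lemma}
\begin{proof}
  The set $D$ is quantifier-free definable over a finite substructure,
  with vector space $G^0$, say. No function symbol leads from $G$ or
  $\Gamma$ to $S$ or $P$. So for $x \notin G^0$, membership in $D$
  depends only on the values $v(x-a)$ for $a \in G^0$. These values are
  below $\infty$, since $g \in G^0$. If $\gamma$ is their maximum, then
  they are all constant on $B(x,\gamma)$, and this ball misses $G^0$.
\end{proof}
For $a \in G$, $s \in S_a$, $s' \in S_{a+g}$, and $\gamma < \infty$, put
\[ U(a,s,s',\gamma) = \{a\} \cup
   \{x \in G : \gamma < v(x-a) < \infty,~ v(x-a) \in W_s \setminus W_{s'}\}. \]
\begin{proposition}
  These sets, together with the open intervals in the fibers of $\rho$,
  form a definable basis for a Hausdorff topology $\tau_0$ which makes
  $T$ t-minimal.
\end{proposition}
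\begin{proof}
  The sets centered at $a$ form a non-empty downward directed family,
  since
  \[ U(a,s,s',\gamma) \cap U(a,t,t',\delta)
     = U(a,\, s \wedge t,\, s' \vee t',\, \max(\gamma,\delta)). \]
  Each ball around $a$ contains one of them. If
  $a \ne x \in U(a,s,s',\gamma)$, then
  $B(x,v(x-a)) \subseteq U(a,s,s',\gamma)$. So we have a basis for a
  topology, and balls are open in it.

  If $v(a-b) < \infty$, then $a$ and $b$ lie in disjoint balls. The
  points $a$ and $a+g$ are separated by $U(a,s,s',\gamma)$ and
  $U(a+g,s',s,\gamma)$, because $W_s \setminus W_{s'}$ and
  $W_{s'} \setminus W_s$ are disjoint. The set $P$ is clopen and
  Hausdorff. Thus $\tau_0$ is Hausdorff. It has no isolated points by
  Lemma~\ref{rich}.

  It remains to see that unary definable sets have finite boundary. For
  subsets of $G$, this is Lemma~\ref{unary}. An atomic formula in a
  variable $p \in P$ either compares $p$ with a parameter using $=$ or
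  $\prec$, or has truth value depending only on $\rho(p)$. It has at
  most one boundary point in the first case and none in the second.
  Quantifier elimination finishes the proof.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{intro-cx}]
  The group $G$ is an infinite subset of $\Mm$, so $\dim(G) = 1$, and the
  big subsets of $G$ are the infinite definable ones. By
  Lemma~\ref{unary}, every such set $D$ contains a ball, so
  \begin{equation} \label{inseparable}
    D \cap (D+g) \ne \varnothing.
  \end{equation}
  Hence $g \in N$. The balls around $0$ are big subgroups, so they are
  open in the canonical topology. Their intersection is $\{0,g\}$, and
  so $N = \{0,g\}$.

  Now let $\tau$ be any definable Hausdorff topology making $T$
  t-minimal. All but finitely many points of $G$ are $\tau$-interior to
  $G$. If $x \mapsto x+g$ were $\tau$-continuous at such a point $a$,
  then Hausdorffness would give a definable $\tau$-open set $D$ with
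  $a \in D \subseteq G$ and $D \cap (D+g) = \varnothing$. This set is
  infinite, contradicting (\ref{inseparable}).
\end{proof}
Generic continuity holds in visceral theories
\cite[Proposition~3.5]{visc}, and more generally under the independent
neighborhood property \cite[Section~3]{ch}. So no choice of Hausdorff
t-minimal topology gives $T$ either of these properties.

\end{document}
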